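\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HC}{{\bf H}^2_{\mathbb C}}
\newcommand{\HR}{{\bf H}^2_{\mathbb R}}
\newcommand{\BB}{\overline{\mathbb B}}
\newcommand{\PU}{\mathbf{PU}(2,1)}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Discrete embeddings of polygon-groups]{Menger curves and discrete embeddings of polygon-groups in $\mathbf{PU}(2,1)$}
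\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_{p,q}$ be the polygon-group with $p\geq5$ generators of order $q\geq3$. Granier realized $G_{6,3}$ as a convex cocompact subgroup of $\PU$, and Kapovich asked which polygon-groups embed discretely in $\PU$. We answer this for every pair $(p,q)$ other than $(5,4)$, $(6,5)$, $(7,6)$ and $(8,7)$: a discrete embedding exists exactly when $q\leq 8$ and $p\geq q+2$, or $q=9$ and $p\geq23$. It can then be chosen convex cocompact, with limit set the Menger curve. For Granier's representations, and for the extension of $G_{p,q}$ by the rotation of the polygon, the same answer holds with no exceptions.
\end{abstract}

\maketitle

\section{Introduction}

It is hard to decide which groups act discretely on the complex hyperbolic plane $\HC$. One reason is that $\HC$ has no totally geodesic hypersurfaces, so a group generated by complex reflections does not come with a fundamental polyhedron. There are few infinite families of subgroups of $\PU$ in which the discrete members are known exactly.

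The best understood family consists of triangle groups. Goldman and Parker \cite{GP} conjectured that a complex hyperbolic ideal triangle group is discrete and faithful precisely when one specific word is not elliptic, and Schwartz \cite{Sch} proved this. For general triangle groups, Schwartz \cite{SchICM} conjectured that two test words suffice. Some cases are known, see for example \cite{PWX}. The abstract groups in these results are virtually free groups or virtually surface groups.

For $p\geq5$ and $q\geq3$, the \emph{polygon-group}
$$G_{p,q}=\langle a_0,\dots,a_{p-1}\mid a_j^q=[a_j,a_{j+1}]=id,\ j\in\mathbb Z/p\mathbb Z\rangle$$
is a hyperbolic group whose boundary is the Menger curve \cite{Bo97a,DO}. We write $H_{p,q}$ for its semidirect product with a cyclic group $\langle r\rangle$ of order $p$, where $ra_jr^{-1}=a_{j+1}$. Convex cocompact actions of polygon-groups on real hyperbolic spaces were constructed by Bourdon \cite{Bo97b} and Kapovich \cite{Ka05}. For recent work on related limit sets in real hyperbolic spaces, see \cite{DLMR,MYZ}.

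Granier \cite{Gr} defined a representation $\rho_{p,q}:H_{p,q}\to\PU$ which sends the $a_j$ to complex reflections in the sides of a regular right-angled $p$-gon in a real plane. Using a Dirichlet domain with $24$ faces, she proved that $\rho_{6,3}$ is discrete, faithful and convex cocompact. Ma and Xie \cite{MX} then identified the $3$-orbifold at infinity of $\rho_{6,3}(G_{6,3})$, which settled part of a conjecture of Kapovich. The list of questions containing that conjecture also contains the following problem \cite{Ka22}.

\begin{prob}\label{prob}
Which polygon-groups embed discretely in $\PU$?
\end{prob}

As far as we know, the only examples in the literature are $G_{6,3}$ and its subgroups. We call the pair $(p,q)$ \emph{admissible} if
$$3\leq q\leq8\ \text{ and }\ p\geq q+2,\qquad\text{or}\qquad q=9\ \text{ and }\ p\geq23.$$
We call the four pairs $(5,4)$, $(6,5)$, $(7,6)$ and $(8,7)$ \emph{exceptional}.

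\begin{thm}\label{thm:main}
Let $p\geq5$ and $q\geq3$.
\begin{enumerate}
\item If $(p,q)$ is admissible, then $\rho_{p,q}$ is discrete, faithful and convex cocompact, and its limit set is a Menger curve.
\item If $(p,q)$ is neither admissible nor exceptional, then $G_{p,q}$ has no discrete and faithful representation into $\PU$.
\end{enumerate}
\end{thm}

Thus Problem \ref{prob} is solved for all but four groups. We do not decide whether those four embed. If the rotation of the polygon is required to act as well, the classification is complete. As in Schwartz's conjecture, it is governed by two words.

\begin{thm}\label{thm:sym}
For all $p\geq5$ and $q\geq3$ the following are equivalent.
\begin{enumerate}
\item $H_{p,q}$ has a discrete and faithful representation into $\PU$.
\item The restriction of $\rho_{p,q}$ to $G_{p,q}$ is discrete and faithful.
\item Neither $\rho_{p,q}(a_0a_2)$ nor $\rho_{p,q}(r^2a_0a_1^{-1})$ is elliptic.
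\item The pair $(p,q)$ is admissible.
\end{enumerate}
\end{thm}

Our setting comes from \cite{Gr,MX}. There the symmetry of the polygon reduces the Dirichlet domain to two kinds of faces, paired by $a_j$ and by $a_ja_{j+1}^{-1}$. In \cite{MX} these faces are followed out to the sphere at infinity, and an auxiliary hypersurface supplies a cut which they do not provide themselves. We also use Dirichlet half-spaces in the closed ball, two kinds of moves, and auxiliary cutting hypersurfaces. One difference is that our half-spaces are centered at the vertices of the polygon instead of at its center. This turns all the required estimates into statements of plane geometry, uniform in $p$. A ping-pong argument, of the usual kind for graph products, then replaces the Poincar\'e polyhedron theorem. The obstruction in Theorem \ref{thm:main}(2) rests on Reshetnyak's majorization theorem \cite{Re}. The only numerical input is a short list of values of elementary functions.

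\medskip
\noindent\textbf{Outline of the paper}: Section \ref{sec:back} collects background. Section \ref{sec:rep} describes $\rho_{p,q}$ and the two test words. In Section \ref{sec:dir} we define the half-spaces and the cutting sets, and prove two disjointness statements. Section \ref{sec:comb} deduces Theorem \ref{thm:main}(1). Theorems \ref{thm:main}(2) and \ref{thm:sym} are proved in Section \ref{sec:obs}.

\section{Background}\label{sec:back}

Our reference for complex hyperbolic geometry is \cite{Go}. We give $\mathbb C^3$ the Hermitian form
$$\langle Z,W\rangle=-Z_0\overline{W_0}+Z_1\overline{W_1}+Z_2\overline{W_2}.$$
The negative lines form $\HC$, which is the open unit ball in the chart $Z_0=1$. We write $\BB$ for the closed ball, and we use the same letter for a point and for a vector representing it. A point of $\BB$ is never orthogonal to a negative vector. The distance is given by
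$$\cosh^2\frac{d(x,y)}2=\frac{|\langle x,y\rangle|^2}{\langle x,x\rangle\langle y,y\rangle}.$$
The curvature lies in $[-1,-1/4]$, and $d$ is at least the Euclidean distance in the ball.

An isometry is \emph{elliptic} if it fixes a point of $\HC$, or equivalently if its powers are bounded. A discrete and faithful representation cannot send an element of infinite order to an elliptic isometry. If the orbit map of a finitely generated group in $\HC$ is a quasi-isometric embedding, then the action is convex cocompact, and the limit set is homeomorphic to the boundary of the group \cite{Bo95}.

\subsection{Complex lines and complex reflections}

Throughout the paper, $\theta=2\pi/q$ and $\zeta=e^{i\theta}$. A vector $e$ with $\langle e,e\rangle=1$ is \emph{polar} to the complex line $e^\perp\cap\HC$. This line is the \emph{mirror} of the complex reflection
$$\gamma_e(x)=x+(\zeta-1)\langle x,e\rangle e,$$
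which has order $q$. Two complex lines meet at a right angle exactly when their polar vectors are orthogonal.

\begin{lem}\label{lem:two}
Let $e,f,f'$ be unit positive vectors with $f,f'\in e^\perp$. Let $v,v'$ be the points where the mirrors of $f,f'$ meet the mirror of $e$. Then $\cosh(d(v,v')/2)=|\langle f,f'\rangle|$. If $|\langle f,f'\rangle|\sin(\pi/q)<1$, then $\gamma_f\gamma_{f'}$ is elliptic.
\end{lem}

\begin{proof}
The plane $e^\perp$ has signature $(1,1)$. With unit lifts, $(v,f)$ and $(v',f')$ are orthonormal bases of it, so $|\langle v,v'\rangle|=|\langle f,f'\rangle|$. The product $\gamma_f\gamma_{f'}$ fixes $e$. On $e^\perp$ it has determinant $\zeta^2$ and trace
$$2\zeta+(\zeta-1)^2|\langle f,f'\rangle|^2=\zeta\bigl(2-4|\langle f,f'\rangle|^2\sin^2(\pi/q)\bigr).$$
Under the hypothesis the last bracket lies in $(-2,2)$. The two eigenvalues on $e^\perp$ are then distinct and of modulus one, so the powers are bounded.
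\end{proof}

\subsection{Words in polygon-groups}

We use the normal form theorem for graph products \cite{Green}. It says that a nonempty product of nontrivial powers of the $a_j$ is nontrivial in $G_{p,q}$, provided that any two occurrences of the same generator are separated by a generator which does not commute with it. In particular $\langle a_j,a_{j+1}\rangle\cong(\mathbb Z/q\mathbb Z)^2$, and $a_{j-1}a_{j+1}$ has infinite order.

A \emph{type} is a subset of $\mathbb Z/p\mathbb Z$ of the form $\{j\}$ or $\{j,j+1\}$. A \emph{block} of type $T$ is an element $\prod_{j\in T}a_j^{k_j}$ with every $k_j\not\equiv0\pmod q$. We say that $T$ \emph{may precede} $T'$ if $T\cap T'=\emptyset$ and, in the case $T=\{j\}$, also $j\pm1\notin T'$.

\begin{lem}\label{lem:blocks}
Every $g\neq id$ in $G_{p,q}$ is a product $b_1\cdots b_n$ of blocks, of types $T_1,\dots,T_n$, such that each $T_i$ may precede $T_{i+1}$.
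\end{lem}

\begin{proof}
Choose an expression of $g$ as a product of blocks which minimizes $\sum_i i\,|T_i|$. If $T_i$ may not precede $T_{i+1}$, then one factor of $b_{i+1}$ can be moved into $b_i$. After deleting trivial blocks, this lowers the sum.
\end{proof}

\section{The representation and the group}\label{sec:rep}

Put
$$\alpha=\frac{2\pi}p,\qquad \kappa=\sqrt{\cos\alpha},\qquad c=1+2\cos\alpha,\qquad S=\sqrt{c^2-1},\qquad s=\sqrt{\frac{c-1}{c+1}}.$$
Then $1<c<3$ and $s^2<1/2$. The real vectors
$$e_j=\frac1{\sqrt{1-\kappa^2}}\,(\kappa,\ \cos j\alpha,\ \sin j\alpha)$$
satisfy
\begin{equation}\label{eq:gram}
\langle e_j,e_j\rangle=1,\qquad\langle e_j,e_{j+1}\rangle=0,\qquad\langle e_j,e_{j+2}\rangle=-c.
\end{equation}
Their mirrors $C_j$ cut out a regular right-angled $p$-gon in the real plane, centered at $o=(1,0,0)$. Let $\gamma_j=\gamma_{e_j}$, and let $R$ be the real rotation through $\alpha$ about $o$, so that $Re_j=e_{j+1}$.

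\begin{defn}[Granier \cite{Gr}]
The representation $\rho=\rho_{p,q}$ of $H_{p,q}$ is given by $\rho(a_j)=\gamma_j$ and $\rho(r)=R$.
\end{defn}

By \eqref{eq:gram}, the vertex $C_j\cap C_{j+1}$ has the lift
$$v_j=\frac{e_{j+2}+ce_j}S=\frac{e_{j-1}+ce_{j+1}}S,\qquad\langle v_j,v_j\rangle=-1.$$
We shall work with the linear functions
$$z_j(x)=-\langle x,e_j\rangle,\qquad w_j(x)=-\langle x,v_j\rangle.$$
They satisfy
\begin{equation}\label{eq:lin}
Sw_j=z_{j+2}+cz_j=z_{j-1}+cz_{j+1},\qquad w_{j+1}=cw_j-Sz_j,\qquad w_{j-1}=cw_j-Sz_{j+1}.
\end{equation}
Since $(v_j,e_j,e_{j+1})$ is an orthonormal basis,
\begin{equation}\label{eq:norm}
\langle x,x\rangle=|z_j|^2+|z_{j+1}|^2-|w_j|^2.
\end{equation}
The reflection $\gamma_j$ multiplies $z_j$ by $\zeta$. It leaves $z_{j-1}$, $z_{j+1}$, $w_{j-1}$ and $w_j$ unchanged.

\begin{lem}\label{lem:test}
If $c\sin(\pi/q)<1$, then $\rho(a_0a_2)$ is elliptic. If $-1<c^2-2c\cos\theta<3$, then $\rho(r^2a_0a_1^{-1})$ is elliptic. Each of $a_0a_2$ and $r^2a_0a_1^{-1}$ has a power which is an element of infinite order in $G_{p,q}$.
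\end{lem}

\begin{proof}
The first claim is Lemma \ref{lem:two}. The matrix $R^2\gamma_0\gamma_1^{-1}$ has determinant $1$. Since $e_0\perp e_1$, its trace is
$$\tau=\tr R^2+(\zeta-1)\langle e_2,e_0\rangle+(\bar\zeta-1)\langle e_3,e_1\rangle=(c^2-2c)+c(2-2\cos\theta)=c^2-2c\cos\theta.$$
Its characteristic polynomial is therefore $(\lambda-1)(\lambda^2-(\tau-1)\lambda+1)$. For $-1<\tau<3$ the roots are distinct and of modulus one. Finally, if $p$ divides $n>0$, then
$$(r^2a_0a_1^{-1})^n=a_2a_3^{-1}a_4a_5^{-1}\cdots a_{2n}a_{2n+1}^{-1},$$
which is nontrivial by the normal form theorem.
\end{proof}

One more quantity will be needed:
$$h=2s^2-\frac{1-2s^2}{1-2s^4}.$$
It is an increasing function of $y=s^2$, with derivative $2+(2-4y+4y^2)/(1-2y^2)^2$. So for fixed $q$, the numbers $c\sin(\pi/q)$, $c^2-2c\cos\theta$ and $h$ all increase with $p$. Table \ref{tab} lists them at the smallest admissible $p$.

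\begin{table}[!htbp]
\caption{The extremal admissible pairs, with values rounded to four decimals.}\label{tab}
\centering
\begin{tabular}{cccccc}
\toprule
$(p,q)$&$c$&$c\sin(\pi/q)$&$c^2-2c\cos\theta$&$h$&$\cos\theta$\\
\midrule
$(5,3)$&1.6180&1.4013&4.2361&$-0.1219$&$-0.5000$\\
$(6,4)$&2.0000&1.4142&4.0000&0.2381&0.0000\\
$(7,5)$&2.2470&1.3207&3.6602&0.4391&0.3090\\
$(8,6)$&2.4142&1.2071&3.4142&0.5672&0.5000\\
$(9,7)$&2.5321&1.0986&3.2540&0.6551&0.6235\\
$(10,8)$&2.6180&1.0019&3.1516&0.7185&0.7071\\
$(23,9)$&2.9258&1.0007&4.0779&0.9447&0.7660\\
\bottomrule
\end{tabular}
\end{table}

\begin{lem}\label{lem:num}
\begin{enumerate}
\item If $(p,q)$ is admissible, then
\begin{equation}\label{eq:adm}
c\sin(\pi/q)>1\qquad\text{and}\qquad c\cos\theta+1<S^2/2.
\end{equation}
If in addition $p\geq6$, then $h>\max\{0,\cos\theta\}$.
\item If $(p,q)$ is exceptional or equal to $(6,6)$, then $-1<c^2-2c\cos\theta<3$.
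\item For every other pair, $c\sin(\pi/q)<1$.
\end{enumerate}
\end{lem}

\begin{proof}
The second inequality in \eqref{eq:adm} is equivalent to $c^2-2c\cos\theta>3$. So (1) follows from Table \ref{tab} and monotonicity. At $(5,4)$, $(6,5)$, $(7,6)$, $(8,7)$ and $(6,6)$, the values of $c^2-2c\cos\theta$ are $2.6180$, $2.7639$, $2.8019$, $2.8180$ and $2$. This gives (2).

For (3), note that $c\sin(\pi/q)$ increases with $p$ and decreases with $q$. At $(5,5)$, $(7,7)$, $(9,8)$ and $(22,9)$ its values are $0.9511$, $0.9749$, $0.9690$ and $0.9984$. For $q\geq10$ it is less than $3\sin(\pi/10)<1$. These cases cover all remaining pairs.
\end{proof}

\section{Dirichlet half-spaces of the group}\label{sec:dir}

All regions in this section are subsets of $\BB$. For complex numbers $\lambda,\mu$, we write $[\lambda,\mu]$ for the Euclidean segment joining them. Define
$$\cD_j^+=\{|z_{j+2}|\leq|z_j|\},\qquad\cD_j^-=\{|z_{j-2}|\leq|z_j|\}.$$
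Comparing \eqref{eq:norm} for consecutive indices, we find
$$\cD_j^+=\{|w_{j+1}|\leq|w_j|\},\qquad\cD_{j+1}^-=\{|w_{j-1}|\leq|w_j|\}.$$
So these are the Dirichlet half-spaces of the points at least as close to $v_{j+1}$, respectively $v_{j-1}$, as to $v_j$. The set $\cD_j^+$ is invariant under $\gamma_{j+1}$, and $\cD_{j+1}^-$ is invariant under $\gamma_j$.

For a real point, these half-spaces determine which part of the polygon is nearest. For a complex point they do not, because its distance to the vertices can have two local minima. We therefore add the \emph{cutting sets}
$$\cE_j=\bigl\{[z_{j-2},z_{j+2}]\cap[-z_j,z_j]\neq\emptyset\bigr\},\qquad\cF_j=\bigl\{[w_{j-1},w_{j+1}]\cap[-w_j,w_j]\neq\emptyset\bigr\},$$
and we put
$$\cO_j=\cD_j^+\cup\cD_j^-\cup\cE_j,\qquad\cN_j=\cD_j^+\cup\cD_{j+1}^-\cup\cF_j.$$
All these sets are compact, and $R$ shifts their indices by one.

\subsection{The nearest point of the inscribed circle}

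The circle inscribed in the polygon is $m(t)=(1,\kappa\cos t,\kappa\sin t)$. We call $t\in\mathbb R/2\pi\mathbb Z$ a \emph{nearest angle} of $x\in\BB$ if it minimizes $|\langle x,m(t)\rangle|$. Consider the open arcs
$$J_j=\bigl((j-1)\alpha,(j+1)\alpha\bigr),\qquad I_j=J_j\cap J_{j+1}=\bigl(j\alpha,(j+1)\alpha\bigr).$$

\begin{prop}\label{prop:near}
Let $t$ be a nearest angle of $x\in\BB$. If $t\notin J_j$, then $x\in\cO_j$. If $t\notin I_j$, then $x\in\cN_j$.
\end{prop}

\begin{proof}
We work in the real affine plane $Z_0=1$, and we write $\hat Z$ for the multiple of a real vector $Z$ lying in it. The tangent to the circle at $m(j\alpha)$ contains $\hat e_{j-1},\hat e_{j+1},\hat v_{j-1},\hat v_j$. The point $m(j\alpha)$ is the midpoint of the first two, and also of the last two.

Let $(t_-,t_+)$ be the arc $J_j$ or $I_j$. Its length is less than $\pi$. Let $A$ be the intersection of the tangents at its ends, and put $A_\pm=2m(t_\pm)-A$. Then $(A_-,A,A_+)$ is $(\hat e_{j-2},\hat e_j,\hat e_{j+2})$ or $(\hat v_{j-1},\hat v_j,\hat v_{j+1})$, respectively. Let $f=-\langle x,\cdot\rangle$, a complex-valued affine function on the plane, and put $\beta=f(A)$ and $\mu_\pm=f(m(t_\pm))$. Since $f(A_\pm)=2\mu_\pm-\beta$, we must show that for $t\notin(t_-,t_+)$,
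\begin{equation}\label{eq:goal}
[\mu_-,\mu_+]\cap[0,\beta]\neq\emptyset,\qquad\text{or}\qquad\re\bigl(\bar\mu(\beta-\mu)\bigr)\geq0\ \text{ for some }\mu\in\{\mu_-,\mu_+\}.
\end{equation}

The function $f$ has no zero on the disc bounded by the circle. It is either an open map or constant along parallel lines, so the minimum of $|f|$ on the disc is attained on the circle. Rescale $x$ so that $f(m(t))=1$. Then $1$ is the point of the convex image of the disc nearest to $0$. Hence $\re f\geq1$ on the disc, and so on the whole closed half-plane which contains the disc and is bounded by the tangent at $m(t)$. As $t\notin(t_-,t_+)$, this half-plane contains $A$. Thus
$$\re\beta\geq1,\qquad\re\mu_\pm\geq1.$$
The segment from $m(t)$ to $A$ meets the chord from $m(t_-)$ to $m(t_+)$. So there is a point $\nu\in[1,\beta]\cap[\mu_-,\mu_+]$. If $\beta$ is real, then $\nu\in[0,\beta]$ and we are done.

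Otherwise write each complex number as $\sigma\beta+\tau$ with $\sigma,\tau$ real. At $\nu$ we have $\sigma,\tau\geq0$ and $\sigma+\tau=1$. We claim that at one endpoint $\mu\in\{\mu_-,\mu_+\}$ we have $\sigma\geq0$ and $\sigma+\tau\leq1$. If $\sigma+\tau<1$ at an endpoint, then $1\leq\sigma\re\beta+\tau$ gives $\sigma(\re\beta-1)>0$ there, so $\sigma>0$. If this happens at neither endpoint, then either $\nu$ is an endpoint, or $\sigma+\tau=1$ at both and we take the one with the larger $\sigma$. This proves the claim.

If $\tau\leq0$ at $\mu$, then $[\nu,\mu]$ contains a point with $\tau=0$ and $0\leq\sigma\leq1$. That point lies in $[0,\beta]$. If $\tau>0$ and $\sigma>0$ at $\mu$, then $\sigma(\beta-\mu)=(1-\sigma)\mu-\tau$, and so
$$\sigma\re\bigl(\bar\mu(\beta-\mu)\bigr)=(1-\sigma)|\mu|^2-\tau\re\mu\geq\tau\bigl(|\mu|^2-\re\mu\bigr)\geq0.$$
If $\sigma=0$ at $\mu$, then $\mu=1$ and $\re(\beta-1)\geq0$. In each case \eqref{eq:goal} holds.
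\end{proof}

\subsection{Rotating about a side}

Let $x\in\cO_0$. Then $z_0\neq0$. Indeed, otherwise some convex combination of $z_2=Sw_0$ and $z_{-2}=Sw_{-1}$ would vanish, and $x$ would be orthogonal to a negative vector. Put
$$u=\frac{Sw_0}{z_0}=\frac{z_2}{z_0}+c,\qquad u'=\frac{Sw_{-1}}{z_0}=\frac{z_{-2}}{z_0}+c.$$
By \eqref{eq:lin} we have $u'-cu=-S^2z_1/z_0$. By \eqref{eq:norm}, the condition $x\in\BB$ becomes
\begin{equation}\label{eq:Q}
Q(u,u')\geq S^4,\qquad\text{where}\quad Q(u,y)=2c\re(u\bar y)-|u|^2-|y|^2=S^2|u|^2-|y-cu|^2.
\end{equation}
The form $Q$ is symmetric. Consider the disc and the half-plane
$$D=\{|u-c|\leq1\},\qquad L=\{\re u\geq S^2/2\}.$$
The conditions $x\in\cD_0^+$, $x\in\cD_0^-$ and $x\in\cE_0$ say that $u\in D$, that $u'\in D$, and that $[u,u']$ meets $[c-1,c+1]$, respectively.

\begin{lem}\label{lem:side}
If $x\in\cO_0$, then $[u,u']$ meets $D$, and both $u$ and $u'$ lie in $D\cup L$.
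\end{lem}

\begin{proof}
The first claim has just been noted. By symmetry it remains to assume $u\notin D$ and to prove $u\in L$. Let $E=\{y:Q(u,y)\geq S^4\}$. This is a closed disc centered at $cu$, and it contains $u'$.

\emph{Step 1: if some $y\in E$ lies in $D$, then $u\in L$.} Put $X=c\re y-S^2$. The condition $y\in D$ is equivalent to $|y|^2-S^2\leq2X$. By the symmetry of $Q$,
$$|u-cy|^2\leq S^2(|y|^2-S^2)\leq2S^2X.$$
Therefore
$$\re u\geq S^2+X-S\sqrt{2X}=\tfrac12S^2+\tfrac12\bigl(S-\sqrt{2X}\bigr)^2\geq\tfrac12S^2.$$

\emph{Step 2: if $c+1\in[u,y]$ for some $y\in E$, then $u\in L$.} Let $d$ be the distance from $0$ to the line through $u$ and $c+1$. On this line use the signed distance from the point nearest to $0$ as a coordinate, oriented so that $c+1$ has coordinate $\sigma_0\geq0$. Let $\sigma$ and $\sigma'$ be the coordinates of $u$ and $y$. Then $d^2+\sigma_0^2=(c+1)^2$, and
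$$(c+1)\re u=d^2+\sigma\sigma_0,\qquad Q(u,y)=2(c-1)d^2+S^2\sigma^2-(\sigma'-c\sigma)^2.$$
If $\sigma\geq\sigma_0$, then $\re u\geq c+1>S^2/2$, because $c<3$. So assume $\sigma<\sigma_0\leq\sigma'$. The line meets $D$ in the interval with coordinates $[\frac{c-1}{c+1}\sigma_0,\sigma_0]$. Since $u\notin D$, we get $(c+1)\sigma<(c-1)\sigma_0$.

If $c\sigma\leq\sigma_0$, then $Q(u,c+1)\geq Q(u,y)$, so $c+1\in E$ and Step 1 applies. Otherwise $\sigma>0$. Dividing $S^4\leq2(c-1)d^2+S^2\sigma^2$ by $c-1$, we obtain
$$(c+1)S^2\leq2d^2+(c+1)\sigma^2\leq2d^2+(c-1)\sigma\sigma_0\leq2(c+1)\re u.$$

\emph{Step 3: conclusion.} By Step 1 we may assume that $E\cap D=\emptyset$. Then $u'\notin D$, so $[u,u']$ meets $[c-1,c+1]$. For $y\in E$ we have $|u|\geq S$ and $|y|\geq S$, and hence
$$2c\re(u\bar y)\geq S^4+2S^2=(c^2+1)S^2\geq2cS^2.$$
So every point of $[u,y]$ has modulus at least $S$. In particular $c-1\notin[u,y]$.

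Suppose that $u$ is real. If $u$ were negative, then $\re u'$ would be negative too, and $[u,u']$ would miss $[c-1,c+1]$. So $u\geq S$, and as $u\notin D$ we get $u>c+1>S^2/2$.

Suppose that $u$ is not real. Move $y$ inside $E$ along the segment from $u'$ to $cu$. At the start $[u,y]$ meets $[c-1,c+1]$, and at the end it misses the real axis. At the last moment when the two segments meet, the intersection is an endpoint of one of them, since a transverse crossing of their interiors would persist. This endpoint is not $u$, $y$ or $c-1$. So it is $c+1$, and Step 2 applies.
\end{proof}

\begin{prop}\label{prop:side}
Let $(p,q)$ be admissible and $k\not\equiv0\pmod q$. Then $\gamma_j^k\cO_j\cap\cO_j=\emptyset$.
\end{prop}

\begin{proof}
We may take $j=0$. Suppose that $x$ and $\gamma_0^kx$ both lie in $\cO_0$, and put $\eta=\zeta^k$. The map $\gamma_0^k$ divides both $u$ and $u'$ by $\eta$. By Lemma \ref{lem:side}, the numbers $u,u'$ attached to $x$ lie in $(D\cup L)\cap(\eta D\cup\eta L)$.

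The first inequality in \eqref{eq:adm} gives $c|1-\eta|>2$, so $D\cap\eta D=\emptyset$. The second gives $\eta^{\pm1}D\cap L=\emptyset$. Hence $u$ and $u'$ both lie in $L\cap\eta L$. So the segment $[u,u']$ lies in the half-plane $\eta L$, which is disjoint from $D$. This contradicts Lemma \ref{lem:side}.
\end{proof}

\subsection{Rotating about a vertex}

Now we use the ball coordinates centered at $v_0$:
$$\xi=z_0/w_0,\qquad\xi'=z_1/w_0,\qquad|\xi|^2+|\xi'|^2\leq1.$$
By \eqref{eq:lin} we have $w_1/w_0=c-S\xi$ and $w_{-1}/w_0=c-S\xi'$. Let $D'$ be the closed disc with diameter $[s,1/s]=[(c-1)/S,(c+1)/S]$. The conditions $x\in\cD_0^+$, $x\in\cD_1^-$ and $x\in\cF_0$ say that $\xi\in D'$, that $\xi'\in D'$, and that $[\xi,\xi']$ meets $[s,1/s]$, respectively. Arguments of complex numbers are taken in $(-\pi,\pi]$.

\begin{lem}\label{lem:vertex}
Let $(p,q)$ be admissible, and let $x\in\cF_0\setminus(\cD_0^+\cup\cD_1^-)$. Then $\xi$ and $\xi'$ are nonzero, and $|\arg\xi|+|\arg\xi'|<\theta$.
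\end{lem}

\begin{proof}
If one of $\xi,\xi'$ were real, it would be less than $s$. The segment $[\xi,\xi']$ would then contain two real points, so both ends would be real and less than $s$, which is impossible. Hence $\xi$ and $\xi'$ lie on opposite sides of the real axis. The number $\phi=|\arg\xi|+|\arg\xi'|$ is the angle between them, and $\phi<\pi$.

Rotate $\xi'$ about $0$, away from the positive real axis. This increases $\phi$ and keeps $\xi'$ outside $D'$. The point where $[\xi,\xi']$ crosses the real axis tends to $0$ as $\phi\to\pi$. So it is enough to bound $\phi$ in the case $s\in[\xi,\xi']$.

Let $d$ be the distance from $0$ to the line through $\xi$ and $\xi'$. Take a coordinate on this line as in Step 2 above, with $s$ at $\sigma_0\geq0$. Then $d^2+\sigma_0^2=s^2$, and the line meets $D'$ in $[\sigma_0,\sigma_0/s^2]$. So the coordinates $\sigma,\sigma'$ of the two points, in a suitable order, satisfy
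$$\sigma'\geq\sigma_0/s^2,\qquad2d^2+\sigma^2+\sigma'^2\leq1.$$
Put $\lambda=1-2s^4\in(0,1)$, so that $1-\lambda^2=2s^4(1+\lambda)$. Then
$$-2\lambda\sigma\sigma'\leq\sigma^2+\lambda^2\sigma'^2\leq1-2d^2-(1-\lambda^2)\frac{\sigma_0^2}{s^4}=1-2s^2-2\lambda\sigma_0^2.$$
It follows that
$$2|\xi||\xi'|\cos\phi=2d^2+2\sigma\sigma'\geq2s^2-\frac{1-2s^2}\lambda=h.$$
If $p\geq6$, then $h>0$ and $2|\xi||\xi'|\leq1$. So $\cos\phi\geq h>\cos\theta$ by Lemma \ref{lem:num}.

If $p=5$, then $q=3$. Since $\sigma_0\leq s^2\sigma'\leq s^2$, we have $|\xi||\xi'|\geq d^2\geq s^2-s^4>0.18$. As $h>-0.13$, we get $\cos\phi>-0.13/0.36>-1/2=\cos\theta$.
\end{proof}

\begin{prop}\label{prop:vertex}
Let $(p,q)$ be admissible and $k,l\not\equiv0\pmod q$. Put $\mathcal U_j=\cO_j\cap\cO_{j+1}\cap\cN_j$. Then
$$\gamma_j^k\gamma_{j+1}^l\bigl(\cD_j^+\cup\cD_{j+1}^-\cup\mathcal U_j\bigr)\cap\mathcal U_j=\emptyset.$$
\end{prop}

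\begin{proof}
Take $j=0$ and write $\gamma=\gamma_0^k\gamma_1^l$. Since $\cD_0^+$ is $\gamma_1$-invariant and contained in $\cO_0$, Proposition \ref{prop:side} shows that $\gamma^{\pm1}\cD_0^+$ misses $\cO_0$. In the same way $\gamma^{\pm1}\cD_1^-$ misses $\cO_1$.

It remains to rule out that $x$ and $\gamma x$ both lie in $\mathcal U_0$. By the previous paragraph, neither point could lie in $\cD_0^+\cup\cD_1^-$. So Lemma \ref{lem:vertex} would apply to both. The coordinates of $\gamma x$ are $(\zeta^k\xi,\zeta^l\xi')$, and we would get
$$2\theta\leq\bigl(|\arg\xi|+|\arg\zeta^k\xi|\bigr)+\bigl(|\arg\xi'|+|\arg\zeta^l\xi'|\bigr)<2\theta.\qedhere$$
\end{proof}

\section{The combinatorics of the nested regions}\label{sec:comb}

In this section $(p,q)$ is admissible, and we prove Theorem \ref{thm:main}(1). To each type $T$ we attach a compact set $\cK_T$ and a relatively open set $\cX_T$ in $\BB$:
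\begin{align*}
\cK_{\{j\}}&=\cO_j,&\cX_{\{j\}}&=\BB\setminus\cO_j,\\
\cK_{\{j,j+1\}}&=\cD_j^+\cup\cD_{j+1}^-\cup\mathcal U_j,&\cX_{\{j,j+1\}}&=\BB\setminus\mathcal U_j.
\end{align*}
All the numbers $|z_j(o)|$ are equal, so $o$ lies in every $\cD_j^\pm$. Hence $o\in\cK_T$ and $o\notin\cX_T$ for every $T$. Propositions \ref{prop:side} and \ref{prop:vertex} say that
\begin{equation}\label{eq:ping}
\rho(b)\,\cK_T\subset\cX_T\qquad\text{for every block $b$ of type $T$.}
\end{equation}

\begin{prop}\label{prop:pong}
If $T$ may precede $T'$, then $\cX_{T'}\subset\cK_T$.
\end{prop}

\begin{proof}
Let $x\in\cX_{T'}$, and let $t$ be a nearest angle of $x$. By Proposition \ref{prop:near}, one of the following holds.
\begin{itemize}
\item[(a)] There is an $i\in T'$ with $x\notin\cO_i$, and $t\in J_i$.
\item[(b)] $T'=\{i,i+1\}$ and $x\notin\cN_i$, and $t\in I_i$.
\end{itemize}

Suppose that $T=\{0\}$. Then $2\leq i\leq p-2$, and $t\in J_i$ in both cases. So $t\notin J_0$, and Proposition \ref{prop:near} gives $x\in\cO_0$.

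Suppose that $T=\{0,1\}$. In case (a) with $i=2$ we have $x\notin\cD_2^-$, that is, $|z_0|>|z_2|$. So $x\in\cD_0^+$. Likewise, case (a) with $i=p-1$ gives $x\in\cD_1^-$. There remain case (a) with $3\leq i\leq p-2$, and case (b), where $2\leq i\leq p-2$. In both, $t\in(2\alpha,2\pi-\alpha)$. So $t$ lies in none of $J_0$, $J_1$, $I_0$, and Proposition \ref{prop:near} gives $x\in\mathcal U_0$.

The other types $T$ are obtained from these two by applying $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
There are finitely many blocks $b$. For each of them, $\rho(b)\cK_T$ and $\BB\setminus\cX_T$ are disjoint compact subsets of $\BB$ by \eqref{eq:ping}. So there is an $\varepsilon>0$ such that their Euclidean distance is always at least $\varepsilon$. The same bound then holds for the hyperbolic distance between their parts in $\HC$.

Let $g=b_1\cdots b_n$ be as in Lemma \ref{lem:blocks}, and put
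$$X_i=\rho(b_1\cdots b_{i-1})\,\cX_{T_i},\qquad K_i=\rho(b_1\cdots b_i)\,\cK_{T_i}.$$
By \eqref{eq:ping} and Proposition \ref{prop:pong},
$$X_1\supset K_1\supset X_2\supset K_2\supset\dots\supset X_n\supset K_n.$$
Moreover $o\notin X_1$ and $\rho(g)o\in K_n$. For each $i$, the hyperbolic distance from $K_i$ to the complement of $X_i$ is at least $\varepsilon$. So the geodesic from $o$ to $\rho(g)o$ spends length at least $\varepsilon$ in each of the disjoint sets $X_i\setminus K_i$, and
$$d(o,\rho(g)o)\geq n\varepsilon.$$
The blocks form a finite generating set, and $g$ has length at most $n$ with respect to it. Thus the orbit map of $G_{p,q}$ is an injective quasi-isometric embedding. Since $R$ fixes $o$ and has order $p$, the representation $\rho$ is discrete, faithful and convex cocompact on all of $H_{p,q}$. Its limit set is homeomorphic to the boundary of $G_{p,q}$, which is the Menger curve.
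\end{proof}

\section{The polygon of mirrors of a discrete embedding}\label{sec:obs}

We now consider an arbitrary discrete and faithful representation $\varphi:G_{p,q}\to\PU$. We show that it determines a right-angled polygon in $\HC$ with long sides. Then we show that the regular real polygon has the longest possible sides.

\subsection{The mirrors}

The isometry $\varphi(a_j)$ has finite order, so its fixed set in $\HC$ is a point or a complex line. This set is preserved by the infinite discrete group $\varphi\langle a_{j-1},a_{j+1}\rangle$, so it is a complex line. Let $f_j$ be a unit polar vector of that line. After composing $\varphi$ with an automorphism $a_j\mapsto a_j^{k_j}$, we may assume that $\varphi(a_j)=\gamma_{f_j}$.

The finite group $\varphi\langle a_j,a_{j+1}\rangle$ fixes a point, and its two generators can be diagonalized simultaneously there. The group is not cyclic, so the two mirrors are distinct, and hence orthogonal. Let $y_j$ be their common point. The geodesic segment from $y_{j-1}$ to $y_j$ lies in the $j$-th mirror. So $y_0,\dots,y_{p-1}$ are the vertices of a closed geodesic polygon in $\HC$ all of whose angles are $\pi/2$. Since $a_{j-1}a_{j+1}$ has infinite order, Lemma \ref{lem:two} gives
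\begin{equation}\label{eq:long}
c_j:=\cosh\frac{d(y_{j-1},y_j)}2=|\langle f_{j-1},f_{j+1}\rangle|\geq\frac1{\sin(\pi/q)}.
\end{equation}

\subsection{A comparison with the regular polygon}

Let $\HR$ have curvature $-1$. The side length $\ell_*$ of its regular right-angled $p$-gon satisfies $\cosh(\ell_*/2)=\sqrt2\cos(\pi/p)$, that is, $\cosh\ell_*=c$.

\begin{lem}\label{lem:plane}
Let $P$ be a convex $p$-gon in $\HR$ whose angles lie in $[\pi/2,\pi]$ and whose sides have length at least $\ell_*$. Then all its sides have length $\ell_*$.
\end{lem}

\begin{proof}
Orient $\partial P$ counterclockwise. Number the sides $0,\dots,p-1$, with lengths $\ell_j$, so that $\ell=\ell_{p-1}$ is the smallest. Let $\omega$ be the backward endpoint at infinity of the line containing side $0$. Follow continuously along $\partial P$ the angle from the direction of travel to the ray towards $\omega$, and let $\psi_j\in\mathbb R$ be its value at the start of side $j$. Then
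$$\psi_0=\pi,\qquad\psi_{j+1}=F_{\ell_j}(\psi_j)-\epsilon_j.$$
Here $\epsilon_j\in[0,\pi/2]$ is the exterior angle. The map $F_\lambda$ is the increasing homeomorphism of $\mathbb R$ which fixes $\pi\mathbb Z$ pointwise and satisfies $\tan(F_\lambda(\psi)/2)=e^\lambda\tan(\psi/2)$. For $\psi\in(0,\pi)$, the value $F_\lambda(\psi)$ is strictly increasing in $\lambda$. The directions towards $\omega$ form a nowhere zero vector field on $\HR$, so the theorem of turning tangents gives $\psi_p=-\pi$.

Put $\Phi=F_\ell-\pi/2$ and $\Phi_*=F_{\ell_*}-\pi/2$. The numbers $\Phi_*^j(\pi)$ are the angles $\psi_j$ of the regular right-angled polygon. In that polygon, $\omega$ lies strictly on the inner side of the lines containing sides $1,\dots,p-2$. So $\Phi_*^j(\pi)\in(0,\pi)$ for $1\leq j\leq p-2$. By induction,
$$\pi\geq\psi_j\geq\Phi^j(\pi)\geq\Phi_*^j(\pi)\qquad(0\leq j\leq p-1).$$
Since $\ell_{p-1}=\ell$, we also get $-\pi=\psi_p\geq\Phi^p(\pi)$.

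The map $\Phi$ lifts a M\"obius transformation of the circle with trace $\sqrt2\cosh(\ell/2)$. If this trace is at least $2$, the transformation has a fixed point. So does $\Phi$, because it moves points by less than $2\pi$. Then $\Phi^p(\pi)>-\pi$, a contradiction. Hence the transformation is elliptic. By continuity from $\ell=0$, the map $\Phi$ is conjugate to the translation by $-\delta$, where $0<\delta\leq\pi/2$ and $2\cos(\delta/2)=\sqrt2\cosh(\ell/2)$, and the conjugacy commutes with translation by $2\pi$. The inequality $\Phi^p(\pi)\leq-\pi$ forces $\delta\geq2\pi/p$, that is, $\ell\leq\ell_*$.

Thus $\ell=\ell_*$ and $\Phi^p(\pi)=-\pi$. All the inequalities in the induction are then equalities. By strict monotonicity, $\ell_j=\ell_*$ for $1\leq j\leq p-2$. Repeating the argument with side $p-2$ as the last side gives $\ell_0=\ell_*$ too.
\end{proof}

\begin{prop}\label{prop:short}
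If $c_j\geq c$ for all $j$, then $c_j=c$ for all $j$.
\end{prop}

\begin{proof}
With the metric $d/2$, the space $\HC$ is CAT$(-1)$. Reshetnyak's majorization theorem \cite{Re} (see also \cite{AKP}) states that for every closed rectifiable curve in such a space there are a convex set $P\subset\HR$ and a $1$-Lipschitz map from $P$ to the space, which sends $\partial P$ to the curve and preserves arc length on $\partial P$.

Apply it to the polygon $y_0\cdots y_{p-1}$. The arc of $\partial P$ sent to a side is no longer than the distance between its ends, so it is a geodesic segment. Distances near a vertex are not smaller in $P$ than in $\HC$, so the angles of $P$ are at least $\pi/2$. The side lengths of $P$ satisfy $\cosh\ell_j=c_j$, up to renumbering. Now apply Lemma \ref{lem:plane}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $\varphi$ exists. If $c\sin(\pi/q)<1$, then \eqref{eq:long} gives $c_j>c$ for all $j$, which contradicts Proposition \ref{prop:short}. By Lemma \ref{lem:num}, only the pair $(6,6)$ is left.

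For that pair $c=2=1/\sin(\pi/6)$, so all the $c_j$ equal $2$. Choose the phases of $f_0,f_2,f_4$ so that
$$\langle f_0,f_2\rangle=\langle f_2,f_4\rangle=-2,\qquad\langle f_0,f_4\rangle=-2\lambda,\quad|\lambda|=1.$$
The vertices $y_1$ and $y_2$ have the unit lifts $(f_0+2f_2)/\sqrt3$ and $(f_4+2f_2)/\sqrt3$. Hence $2=c_2=|4+2\lambda|/3$, which forces $\lambda=1$. So $f_0,f_2,f_4$ have the same nondegenerate Gram matrix as $e_0,e_2,e_4$. Each remaining mirror is the common perpendicular of its two neighbours. Therefore $\varphi$ is conjugate to the restriction of $\rho_{6,6}$. By Lemmas \ref{lem:test} and \ref{lem:num}(2), this representation sends an element of infinite order to an elliptic isometry, a contradiction.
\end{proof}

\subsection{The exceptional pairs}

\begin{prop}\label{prop:exc}
If $(p,q)$ is exceptional, then $H_{p,q}$ has no discrete and faithful representation into $\PU$.
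\end{prop}

\begin{proof}
Let $\varphi$ be one. The isometry $M=\varphi(r)$ has order $p$. After conjugation, $M=\operatorname{diag}(1,\lambda_1,\lambda_2)$, where $\lambda_1,\lambda_2$ are $p$-th roots of unity. We may take $f_j=M^jf_0$. Let $X$ and $Y$ be the squared moduli of the last two coordinates of $f_0$. Then
$$g_j:=\langle M^jf_0,f_0\rangle=1-X(1-\lambda_1^j)-Y(1-\lambda_2^j),\qquad g_0=1,\quad g_1=g_{-1}=0.$$
The Cayley--Hamilton theorem gives $|g_2|=|\lambda_1+\lambda_2+\lambda_1\lambda_2|=|1+\lambda_1+\lambda_2|$. So by \eqref{eq:long},
\begin{equation}\label{eq:trace}
|1+\lambda_1+\lambda_2|\geq1/\sin(\pi/q).
\end{equation}

From $g_1=0$ we get $X\im\lambda_1+Y\im\lambda_2=0$. If both terms vanished, we would have $M^2f_0=f_0$ and $g_2=1$, contrary to \eqref{eq:long}. So $\lambda_1$ and $\lambda_2$ lie strictly on opposite sides of the real axis, and $1,\lambda_1,\lambda_2$ are distinct.

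Three distinct $p$-th roots of unity cut the circle into arcs $n_1\alpha,n_2\alpha,n_3\alpha$, and their sum has squared modulus $3+2\sum_i\cos n_i\alpha$. If the roots are not consecutive, at most one $n_i$ equals $1$. Checking the partitions of $p$, the squared modulus is then at most $1,1,2,3$ for $p=5,6,7,8$, respectively. The corresponding values of $1/\sin^2(\pi/q)$ are $2$, $2.89\ldots$, $4$ and $5.31\ldots$. So \eqref{eq:trace} shows that our three roots are consecutive. Hence $\{\lambda_1,\lambda_2\}=\{e^{i\alpha},e^{-i\alpha}\}$.

Now $g_1=0$ gives $X=Y=1/(2-2\cos\alpha)$, and so
$$g_j=\frac{\cos j\alpha-\cos\alpha}{1-\cos\alpha}=\langle e_j,e_0\rangle.$$
Thus the $f_j$ and the $e_j$ have the same Gram matrix. Up to an automorphism of $G_{p,q}$, the restrictions of $\varphi$ and $\rho_{p,q}$ are therefore conjugate. This contradicts Lemmas \ref{lem:test} and \ref{lem:num}(2).
\end{proof}

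\begin{proof}[Proof of Theorem \ref{thm:sym}]
By Theorem \ref{thm:main}(1), condition (4) implies (1) and (2). By the last claim of Lemma \ref{lem:test}, (2) implies (3). By Lemmas \ref{lem:test} and \ref{lem:num}, (3) implies (4). Finally, (1) implies (4) by Theorem \ref{thm:main}(2) and Proposition \ref{prop:exc}.
\end{proof}

\begin{rem}
For the exceptional groups $G_{p,q}$ themselves, the second test word gives no obstruction once the polygon is allowed to be irregular. Take $(p,q)=(6,5)$ and the real right-angled hexagon whose values $c_j$ alternate between $7/4$ and $7/3$. It satisfies \eqref{eq:long}, and it still has a rotation of order $3$ playing the role of $R^2$. The trace of the test word becomes $\frac74(1-\zeta)+\frac73(1-\bar\zeta)$ or its conjugate, which is the trace of a loxodromic isometry. We do not know whether such a representation can be discrete and faithful.
\end{rem}

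\end{document}
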